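# Ensemble-averaged black hole thermodynamics through phase transitions and to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Averaging the generalized free energy over Euclidean geometries with conical singularities adds $T/2$ to the classical free energy of a stable black hole. The existing extensions of this law concern the first correction around a single interior saddle. We derive a formula for real-analytic landscapes in any number of collective coordinates. It allows any degeneracy, boundary minima and coexisting phases, and it holds uniformly across first-order transitions. The correction turns out to be unbounded: near the Hawking-Page transition it reaches $\frac T2\ln(1/G)$ to leading order, where $G$ is the dimensionless Newton constant. We find the height and position of this peak in closed form. For static AdS black holes we then obtain every order in $G$ and prove that the series diverges factorially. For generic charged black holes, the series around the dominant saddle determines the whole landscape, and hence the exact averaged free energy at finite $G$.

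## I. Introduction

The Hawking-Page transition [1] and the small-large transition of charged AdS black holes [2] are exchanges of dominance between saddles of the Euclidean path integral. These saddles are connected by off-shell geometries with action $\beta M-S$ [3–5]. Cheng, Liu and Wei [6] proposed averaging physical quantities over this family. For Schwarzschild-AdS and Reissner-Nordström (RN)-AdS black holes they found

$$
\langle F\rangle=F_{\rm cl}+\frac T2+\mathcal O(G), \tag{1}
$$

with $T$ in place of $T/2$ for thermal AdS, and they conjectured that the black hole term is universal. They obtained the next order numerically. Near the transition temperatures their numerical coefficients become irregular.

Equation (1) was subsequently extended to Kerr-AdS [7] and Gauss-Bonnet black holes [8], and a one-loop effective thermodynamics was constructed in [9]. The most general statement so far is due to Anand and Cheng [10]. For a unique interior minimum with a weighted-homogeneous leading potential, they replace $1/2$ by the sum of the weights. They find $T/4$ at ordinary critical points and give the crossover in the critical window. Their propositions exclude coexisting phases and boundary minima such as thermal AdS, and they stop at the first correction.

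Several of our tools come from elsewhere. Laplace integrals with degenerate minima are understood through resolution of singularities, and the exponent that governs them is familiar in statistical learning theory [11–13]. Rounding a first-order transition by adding the weights of its phases is standard [14], and has been applied to black holes in [15,16]. The control of late terms by other saddles is also a known mechanism [17]. The steepest-descent contours of the Schwarzschild-AdS integral were studied in [18].

In this letter, we remove the restriction to one regular saddle and the restriction to one order. Theorem 1 gives the correction for general analytic landscapes, uniformly across coexistence. Theorem 2 gives all orders for static black holes and proves divergence. Theorem 3 shows that the higher orders identify the black hole, which makes precise a suggestion in [6]. All statements concern the reduced ensemble defined next.

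## II. Free energy landscapes and ensemble average

We set the AdS radius to one and label the geometries by $\xi\in X\subset\mathbb R^n$. The action is

$$
I_{\rm E}=\frac{f_\beta(\xi)}{G},\qquad f_\beta=\beta m-s, \tag{2}
$$

where $m=GM$ and $s=GS$ do not depend on $G$. Chemical potential terms, if present, are included in $m$. With a $G$-independent density $\mu$, define

$$
\langle F\rangle=T\,\frac{\int_X I_{\rm E}\,e^{-I_{\rm E}}\mu\,d^n\xi}{\int_X e^{-I_{\rm E}}\mu\,d^n\xi},\qquad
F_{\rm cl}=T\min I_{\rm E},\qquad
\mathcal E=\frac{\langle F\rangle-F_{\rm cl}}{T}. \tag{3}
$$

Equation (1) says that $\mathcal E\to1/2$. The ensembles of [6] use the horizon radius $r$ as coordinate, with

$$
m=\frac12\Big(r+r^3+\frac{Q^2}{r}\Big),\qquad s=\pi r^2,\qquad \mu=1. \tag{4}
$$

Fix $\beta_0$ and put $\bar f=f_{\beta_0}-\min f_{\beta_0}$. We make three assumptions.

1. The zeros of $\bar f$ lie in a compact semianalytic set $K\subset X$ that is the closure of its interior. Near $K$ the functions $m$, $s$ and $\mu$ are real-analytic. On $K$ we have $\mu\ge0$, and neither $\mu$ nor $\bar f$ vanishes on an open set.
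2. Outside $K$, for $\beta$ near $\beta_0$, $f_\beta$ exceeds $\min f_{\beta_0}$ by a fixed positive amount, and $\int\mu\,e^{-f_\beta/G_0}$ is bounded for some $G_0>0$.
3. On each connected component $\Sigma_a$ of the zero set of $\bar f$, the energy $m$ has a constant value $m_a$.

We call the finitely many components $\Sigma_a$ the *phases*. They may be degenerate, extended, or located on the boundary. The third assumption is automatic for isolated minima.

Choose disjoint compact semianalytic neighborhoods $K_a$ of the phases in $K$, and write $\ell=\ln(1/G)$. We use the following known result [11–13]. The integral $Z_a(G)=\int_{K_a}\mu\,e^{-\bar f/G}$ has an asymptotic expansion in terms $G^\alpha\ell^j$. Here $0\le j\le n-1$, and $\alpha$ runs over finitely many increasing arithmetic progressions of positive rationals. Collecting the terms with the smallest $\alpha$ gives

$$
Z_a(G)=G^{\lambda_a}P_a(\ell)\,\big[1+\mathcal O(G^\epsilon)\big]. \tag{5}
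$$

The exponent $\lambda_a$ is the real log canonical threshold of the phase, and $P_a$ is a polynomial of degree $k_a\le n-1$ with positive leading coefficient. Throughout, $\epsilon$ denotes some positive number.

## III. Black hole phase transitions at small but finite $G$

**Theorem 1.** *Let $\beta=\beta_0+G\tau$ and fix any $C_0>0$. Uniformly for $|\tau|\le C_0\ell$,*

$$
\mathcal E=\sum_a\omega_a\,(\nu_a+x_a)+\mathcal O(G^\epsilon), \tag{6}
$$

*where*

$$
\nu_a=\lambda_a-\frac{P_a'(\ell)}{P_a(\ell)},\qquad
x_a=\tau m_a-\min_b\tau m_b,\qquad
\omega_a=\frac{G^{\lambda_a}P_a(\ell)\,e^{-x_a}}{\sum_bG^{\lambda_b}P_b(\ell)\,e^{-x_b}}.
$$

The proof is in Appendix A. The window has to grow like $\ell$, because the largest correction can lie at $|\tau|\sim\ell$.

For a single phase, (6) gives $\mathcal E=\lambda-k/\ell+\mathcal O(\ell^{-2})$. This contains the values $1/2$ and $1$ of [6] and the sums of weights of [10], all of which have $k=0$. Logarithms can occur even at an isolated minimum. For example, $\bar f=\xi_1^2\xi_2^2+\xi_1^6+\xi_2^6$ has $\lambda=1/2$ and $k=1$ by the Newton polygon rule [11].

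Now take two phases with $m_2>m_1$, and set

$$
x=(m_2-m_1)\tau,\qquad \Delta=\nu_1-\nu_2,\qquad R=G^{\lambda_2-\lambda_1}P_2/P_1 .
$$

The cold side of the transition is $x>0$. Equation (6) becomes

$$
\mathcal E=\nu_1+\frac{x-\Delta}{1+e^x/R}-\min(x,0)+\mathcal O(G^\epsilon). \tag{7}
$$

The fraction is stationary only when $(x-\Delta-1)e^x=R$. In terms of the Lambert function $W$, its maximum has height $W_*$ and position $x_*$, where

$$
W_*=W\big(Re^{-\Delta-1}\big),\qquad x_*=\Delta+1+W_* . \tag{8}
$$

The hot side follows by exchanging the two phases. For $\lambda_1>\lambda_2$ and $C_0$ large enough, the expansion $W(z)=\ln z-\ln\ln z+o(1)$ gives

$$
\max\mathcal E=(\lambda_1-\lambda_2)\,\ell+(k_2-k_1-1)\ln\ell+\mathcal O(1). \tag{9}
$$

More generally, one of the two peaks diverges whenever $R\to\infty$ or $R\to0$. Hence **the correction stays bounded across a two-phase transition if and only if $(\lambda_1,k_1)=(\lambda_2,k_2)$.** Physically, a wider well can dominate the average while its action still lies about $\ln R$ above the minimum.

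**Schwarzschild-AdS.** At $\beta_0=\pi$ we have $\bar f=\frac\pi2r(1-r)^2$. Thermal AdS at $r=0$ has $m_1=0$ and $Z_1\simeq2G/\pi$. The black hole at $r=1$ has $m_2=1$ and $Z_2\simeq\sqrt{2G}$. With $x=(\beta-\pi)/G$,

$$
\mathcal E=1+\frac{x-\frac12}{1+\sqrt{2G}\,e^x/\pi}-\min(x,0)+\mathcal O(G^\epsilon). \tag{10}
$$

In [6], the transition point at finite $G$ is defined by the maximum of $\langle F\rangle$. In the window, $\beta F_{\rm cl}=\min(x,0)+\mathcal O(G^\epsilon)$, so this maximum is that of the fraction in (10). At $x=x_*+y$ the fraction equals $W_*+1+y-e^y+o(1)$, which fixes the position to $o(1)$. Therefore

$$
\langle F\rangle_{\max}=\frac{1+W_*}{\pi}+o(1),\qquad
T_{\max}=\frac1\pi-\frac{G}{\pi^2}\Big(\frac32+W_*\Big)+o(G),\qquad
W_*=W\Big(\frac{\pi e^{-3/2}}{\sqrt{2G}}\Big). \tag{11}
$$

The peak grows like $\frac T2\ln(1/G)$, and the transition point moves down by an amount of order $G\ln(1/G)$.

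**RN-AdS.** For $0<Q<1/6$, coexistence requires $2r\bar f/\beta_0=(r-r_1)^2(r-r_2)^2$. Matching coefficients with (4) gives

$$
T_0=\frac{\sqrt{1-2Q}}{\pi},\qquad r_{1,2}=\frac{\sqrt{1-2Q}\mp\sqrt{1-6Q}}{2}.
$$

Both wells are Gaussian, with widths proportional to $\sqrt{r_a}$. Thus $\Delta=0$ and $R=\sqrt{r_2/r_1}$. Also $m_2-m_1=\pi T_0(r_2^2-r_1^2)$, so

$$
\mathcal E=\frac12+\frac{|x|}{1+R^{-\operatorname{sgn}x}\,e^{|x|}}+\mathcal O(G^\epsilon),\qquad
x=(1-2Q)\sqrt{1-6Q}\;\frac{\beta-\beta_0}{G}. \tag{12}
$$

The correction tends to $T/2$ exactly at coexistence. It has a peak $\frac12+W(R/e)$ on the cold side and a peak $\frac12+W\big(1/(eR)\big)$ on the hot side. These peaks narrow as $G\to0$ but keep their heights. No expansion in powers of $G$ at fixed $T$ can represent them, so fitted coefficients are expected to be irregular there, as seen in [6].

Equations (10) and (12) hold uniformly on every compact interval of positive temperatures. In both models, each competing minimum is Gaussian or a simple endpoint, so Laplace's method is uniform in $\beta$. Outside the window, for large $C_0$, the subdominant phase is suppressed by a positive power of $G$. Both sides of each equation then reduce to the $\lambda_a$ of the dominant phase.

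**Other ensembles.** In $D$ dimensions, $\bar f\propto r^{D-3}(1-r)^2$ at the Hawking-Page point. With measure $dr$, thermal AdS therefore contributes $T/(D-3)$. The peak is bounded for $D=5$ and diverges on the hot side for $D\ge6$. With the energy measure $dm$, thermal AdS has $\lambda=1$ and the cold-side peak diverges for all $D\geq4$.

An extended phase arises if the charge fluctuates at fixed potential $|\Phi|<1$. Take the measure $dr\,dQ=r\,dr\,d\varphi$, where $Q=r\varphi$ and $\varphi^2\le1+3r^2$. At $T_0=\sqrt{1-\Phi^2}/\pi$,

$$
\bar f=\tfrac12\beta_0\,r\big[(r-\pi T_0)^2+(\varphi-\Phi)^2\big].
$$

Thermal AdS is now the segment $r=0$, with $\lambda_1=2$, while the black hole has $\lambda_2=1$. Equation (9) gives $\max\mathcal E=\ell-\ln\ell+\mathcal O(1)$.

## IV. Non-classical corrections to all orders

We now fix the temperature and take $\mu=1$ on $r>0$. We call $f=f_\beta$ a *static landscape* if

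$$
f(r)=\sum_{j=-q}^{p}c_jr^j,\qquad p\ge3,\quad q\ge0,\quad c_p>0, \tag{13}
$$

with real coefficients and with $c_{-q}>0$ when $q>0$. This covers Schwarzschild-AdS and RN-AdS in $D\ge4$ and Gauss-Bonnet-AdS in $D\ge5$. In these cases $p=D-1$, and $q>0$ when the black hole is charged.

Suppose that $f$ has a unique global minimum $f_0$, attained at $r_{\rm H}>0$ with $f''(r_{\rm H})>0$. Write $f(r_{\rm H}+\delta)-f_0=\delta^2h(\delta)$. Below, $(a)_n$ is the rising factorial and $[\delta^k]$ extracts a Taylor coefficient.

**Theorem 2.** *The asymptotic expansion $\mathcal E\sim\frac12+\sum_{n\ge1}e_nG^n$ has coefficients*

$$
e_n=na_n-\sum_{j=1}^{n-1}e_ja_{n-j},\qquad
a_n=\big(\tfrac12\big)_n\sqrt{h(0)}\;[\delta^{2n}]\,h(\delta)^{-n-1/2}. \tag{14}
$$

*It diverges for every $G\ne0$. More precisely, there is another stationary point $r_c$, real or complex, with $f(r_c)\neq f_0$ and*

$$
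\limsup_{n\to\infty}\Big(\frac{|e_n|}{n!}\Big)^{1/n}=\frac1{|f(r_c)-f_0|}. \tag{15}
$$

*Proof.* For small $t>0$, let $r_\pm(t)$ be the two solutions of $f=f_0+t$ near $r_{\rm H}$. The width of the well is $w(t)=r_+-r_-$. Lagrange inversion of $y=\delta\sqrt{h(\delta)}$ gives $\delta=\sum_kb_ky^k$, with $b_k=k^{-1}[\delta^{k-1}]h^{-k/2}$. Setting $y=\pm\sqrt t$, we find

$$
B(t)\equiv\frac{w(t)}{\sqrt t}=\frac2{\sqrt{h(0)}}\sum_{n\ge0}\frac{a_n\,t^n}{(3/2)_n}. \tag{16}
$$

Let $V(t)$ be the length of the set where $f\le f_0+t$. It equals $w(t)$ for small $t$, so Watson's lemma gives

$$
\int_0^\infty e^{-(f-f_0)/G}dr=\frac1G\int_0^\infty e^{-t/G}\,V(t)\,dt\sim\sqrt{\frac{\pi G}{h(0)}}\;A(G),\qquad A=\sum_{n\ge0}a_nG^n. \tag{17}
$$

The lemma also applies to the $G$-derivative. Since $\mathcal E$ is $G\partial_G$ of the logarithm of (17), we get $\sum_ne_nG^n=GA'/A$, which is (14).

The $p+q$ complex roots of $f(r)=f_0+t$ are analytic in $t$ except at the finitely many critical values $t=f(r_c)-f_0$. They are all bounded by $C(1+|t|)^{1/p}$. Every continuation of $w$ is a difference of two roots. If $B$ were entire, it would thus satisfy $B=\mathcal O(|t|^{1/p-1/2})$. Since $p\geq3$, Liouville's theorem would give $B\equiv0$, contradicting $B(0)>0$. So (16) has a finite radius of convergence $\rho$, and a critical value lies on $|t|=\rho$. This proves (15) with $a_n$ in place of $e_n$.

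It remains to exclude cancellations in the logarithm. For a formal series $c=\sum_{n\ge1}c_nG^n$, let $\hat c(t)=\sum c_nt^{n-1}/(n-1)!$. Products of series become convolutions. If $|\hat c|\le C$ on a disc of radius $\rho'$, its $k$-fold convolution is bounded there by $C^k\rho'^{\,k-1}/(k-1)!$. The transforms of $\ln(1+c)$ and $e^c-1$ therefore converge on the same disc. Hence the transforms of $A-1$ and $\ln A$ have equal radii of convergence. Applying $G\partial_G$ leaves the radius unchanged. ∎

If $q>0$ and $r_{\rm H}$ is the only positive stationary point, then $V=w$ for all $t>0$. In that case (16) and (17) resum the divergent series to the exact integral.

**Explicit coefficients.** For the four-dimensional Schwarzschild-AdS black hole, $h=\frac\beta2(\kappa+\delta)$ with $\kappa=\sqrt{4\pi^2T^2-3}$. The small black hole lies at height $b=2\beta\kappa^3/27$ above the minimum, so $\rho=b$. Equation (14) gives the Airy coefficients $a_n=(\frac16)_n(\frac56)_n/(n!\,b^n)$. For $T>1/\pi$,

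$$
\langle F\rangle\sim F_{\rm cl}+T\Big[\frac12+\frac5{36}\frac Gb+\frac5{18}\frac{G^2}{b^2}+\frac{1105}{1296}\frac{G^3}{b^3}+\cdots\Big]. \tag{18}
$$

For $T<1/\pi$, we invert $2Tt=r(1-2\pi Tr+r^2)$ at $r=0$ instead. In terms of Gegenbauer polynomials, this gives

$$
\int_0^\infty e^{-f/G}dr\sim2TG\sum_{n\ge0}n!\,C_n^{(n+1)}(\pi T)\,(2TG)^n. \tag{19}
$$

The coefficient of $G$ in $\langle F\rangle$, obtained numerically in [6], is therefore

$$
F_{\rm subsub}=
\begin{cases}
8\pi T^3, & T<1/\pi,\\[4pt]
\dfrac{15\,T^2}{8\,(4\pi^2T^2-3)^{3/2}}, & T>1/\pi .
\end{cases} \tag{20}
$$

For a general interior minimum, $e_1=5f'''^2/(24f''^3)-f''''/(8f''^2)$. For RN-AdS, with $N=3r_{\rm H}^4-r_{\rm H}^2+3Q^2$, this yields

$$
F_{\rm subsub}=T^2r_{\rm H}\Big[\frac{15(r_{\rm H}^4-Q^2)^2}{N^3}-\frac{6Q^2}{N^2}\Big]. \tag{21}
$$

**Other measures and rotation.** The entropy and energy measures give the same series as each other, because $\beta\,dm=ds+df$. For both, $w=s(r_+)-s(r_-)$. In the static examples, $s$ is a polynomial of degree $p-1$. At large $t$, $p$ roots behave as $t^{1/p}$ times a constant and distinct $p$th roots of unity, and the others tend to zero. Each branch of $w$ thus either decays or grows as $t^{1-1/p}$.

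For Kerr-AdS at fixed $j=GJ$, one has $4m^2=\chi^3+2\chi^2+\chi+4j^2+4j^2/\chi$ with $\chi=s/\pi$ (see [10]). The equation $\beta^2m^2=(f_0+t+\pi\chi)^2$ has one decaying root and three roots growing as $t^{2/3}$ with distinct phases. Every branch of $w$ therefore grows as $t^{2/3}$.

In all these cases $B=o(|t|)$, so an entire $B$ would be a nonzero constant. The behavior just found excludes this, and the series again diverges factorially.

**What the higher orders determine.** Call a static landscape *generic* if its complex stationary points are simple and have distinct values of $f$.

RN-AdS is generic outside a proper algebraic subset of the $(T,Q)$ plane. Indeed, failure of genericity is an algebraic condition, so one generic point suffices. Just off coexistence, the three positive stationary points have distinct positive values of $f$. The fourth stationary point has $r<0$ and $f<0$.

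**Theorem 3.** *Let $f$ and $g$ be generic static landscapes, each with a unique, nondegenerate, interior global minimum. If they have the same coefficients $e_n$ for all $n$, then*

$$
g(\alpha r+\gamma)-g_0=f(r)-f_0 \tag{22}
$$

*for real constants $\alpha\ne0$ and $\gamma$. If $f$ has $q>0$, then $\gamma=0$ and $\alpha>0$, and the two exact functions $\mathcal E(G)$ coincide for all $G>0$.*

The proof is in Appendix B. The two landscapes need not belong to the same theory or dimension. Among generic charged black holes, the series at one temperature thus fixes the action of every unstable and metastable saddle relative to the dominant one. Together with $F_{\rm cl}$, it also fixes $\langle F\rangle$ at that temperature for every $G$, including all exponentially small terms.

The closest result we know is the classification by Chalykh and Veselov of rational potentials with $w\propto\sqrt t$ [19]. Some genericity is necessary in Theorem 3. The landscapes $y^2+y^4$ with $y=r-1$ and with $y=r-1/r$ have proportional widths, and hence the same $e_n$, but they are not related by (22).

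## V. Summary and discussion

The half-temperature law is the one-phase, one-mode Gaussian case of Eq. (6). That equation also covers degenerate, extended, boundary and coexisting phases. Across a two-phase transition, the correction is bounded exactly when the phases have the same $(\lambda,k)$. The RN-AdS transition meets this condition and has two finite peaks. The four-dimensional Hawking-Page transition does not, and its peak diverges logarithmically.

Beyond the constant term, the expansion is specific to the black hole. It diverges at a rate set by another saddle, and for generic charged black holes it determines the exact average. Theorem 3 establishes this uniqueness but does not give a procedure using finitely many coefficients.

These results apply to the reduced ensemble, whose measure is an input. Boundary exponents and higher coefficients depend on that measure, and local fluctuations of the metric and matter are not included. Our temperature window is also narrower than the critical window treated in [10], so the two descriptions complement each other near a critical point. It would be interesting to derive the measure near $r=0$ from the full path integral, since Eq. (9) ties its exponent to the height of the Hawking-Page peak.

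## Appendix A: Proof of Theorem 1

Put $u=\bar f/G$ and $I_0=\min f_{\beta_0}/G$. Since $f_\beta$ is linear in $\beta$, on $K_a$ we have exactly

$$
I_{\rm E}-I_0=\tau m_a+u+\zeta,\qquad \zeta=\tau(m-m_a).
$$

The Łojasiewicz inequality [20] states the following. If $\phi$ and $\psi$ are analytic near a compact semianalytic set, and $\phi$ vanishes wherever $\psi$ does on that set, then $|\phi|\le C|\psi|^\theta$ there for some $0<\theta\le1$. By assumption 3, it applies to $\phi=m-m_a$ and $\psi=\bar f$. Using $u^\theta\le1+u$, we obtain

$$
|\zeta|\le\eta\,(1+u),\qquad \eta=CC_0\,\ell\,G^\theta\to0. \tag{A1}
$$

The derivative $Z_a'(G)$ is $G^{-2}$ times an integral of the same type as $Z_a$, with density $\mu\bar f$. It therefore has an expansion of the same form. Integrating that expansion shows that it is the termwise derivative of the expansion of $Z_a$. Thus

$$
\int_{K_a}\mu\,u\,e^{-u}=GZ_a'(G)=G^{\lambda_a}P_a(\ell)\,\big[\nu_a+\mathcal O(G^\epsilon)\big]. \tag{A2}
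$$

For $j=0,1$, the bound (A1) gives

$$
e^{-\eta}\int_{K_a}\mu\,u^je^{-(1+\eta)u}\;\le\;\int_{K_a}\mu\,u^je^{-u-\zeta}\;\le\;e^{\eta}\int_{K_a}\mu\,u^je^{-(1-\eta)u}.
$$

Up to factors $1+\mathcal O(\eta)$, the outer expressions are (5) and (A2) evaluated at $G/(1\pm\eta)$. This change of argument multiplies $G^{\lambda_a}P_a$ by $1+\mathcal O(\eta)$ and shifts $\nu_a$ by $\mathcal O(\eta)$. Uniformly in $\tau$, the region $K_a$ therefore has weight

$$
\int_{K_a}\mu\,e^{-(I_{\rm E}-I_0)}=e^{-\tau m_a}G^{\lambda_a}P_a(\ell)\,\big[1+\mathcal O(G^\epsilon)\big]. \tag{A3}
$$

The conditional mean of $u$ in $K_a$ is $\nu_a+\mathcal O(G^\epsilon)$. By (A1), the conditional mean of $\zeta$ is $\mathcal O(\eta)$.

Outside $\bigcup_aK_a$, compactness and assumption 2 give $I_{\rm E}-I_0\ge c/G$ for some $c>0$. By the integrability in assumption 2, this region contributes exponentially little to both the weight and the first moment. The weights (A3) are bounded below by a power of $G$, so this contribution is negligible.

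Finally, (A1) gives $u+\zeta\ge-\eta$ on $K_a$, while $u+\zeta=0$ on $\Sigma_a$. Hence

$$
\min I_{\rm E}-I_0=\min_b\tau m_b+\mathcal O(\eta).
$$

Subtracting this from $\langle I_{\rm E}\rangle-I_0$ gives (6), with each $\omega_a$ multiplied by $1+\mathcal O(G^\epsilon)$. Since $x_a=\mathcal O(\ell)$, these factors are absorbed by decreasing $\epsilon$. ∎

## Appendix B: Proof of Theorem 3

By (14), equal $e_n$ imply equal $a_n$. By (16), the widths then satisfy $w_g=c\,w_f$ for some $c>0$.

Choose a small base point $t_0>0$, and consider analytic continuation along loops that avoid the critical values of both landscapes. Let $r_1,\dots,r_d$, with $d=p+q\ge3$, be the germs at $t_0$ of the roots of $f=f_0+t$. Label them so that $w_f=r_1-r_2$. Define the roots $\tilde r_i$ for $g$ in the same way.

The monodromy group of the $r_i$ is transitive, because the complex $r$-plane with finitely many points removed is connected. By genericity, it is generated by transpositions. It is therefore the full symmetric group $S_d$. The continuations of $w_f$ consequently span

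$$
\mathcal V=\Big\{\sum_iv_ir_i:\ \sum_iv_i=0\Big\}.
$$

The zero-sum vectors $v\in\mathbb C^d$ form an irreducible representation of $S_d$. The map $v\mapsto\sum_iv_ir_i$ is nonzero and its kernel is invariant, so the map is injective. In particular, $\dim\mathcal V=d-1$. The same reasoning applies to $g$. Since $w_g=c\,w_f$, it produces the same space $\mathcal V$, and hence the same $d$.

The mean of the roots of $f$ is $\bar r=-c_{p-1}/(d\,c_p)$, which is independent of $t$. The mean $\bar r_g$ of the roots of $g$ is likewise constant. The germ $\tilde r_1-\bar r_g$ lies in $\mathcal V$ and has exactly $d$ distinct continuations. Write it as $\sum_iv_ir_i$. By injectivity, the nonzero zero-sum vector $v$ has exactly $d$ distinct permutations.

The number of distinct permutations of $v$ is a multinomial coefficient. For $d\ge3$, it equals $d$ only when $d-1$ entries of $v$ coincide. Therefore $\tilde r_1-\bar r_g=\alpha(r_i-\bar r)$ for some $i$ and some $\alpha\ne0$. In other words, $\tilde r_1=\alpha r_i+\gamma$ for a constant $\gamma$. This gives (22) on an open set, and hence identically.

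All roots of $g=g_0+t$ now have the form $\alpha r_j+\gamma$. So for some $j$ and $k$,

$$
\alpha(r_j-r_k)=w_g=c\,(r_1-r_2).
$$

Injectivity forces $\{j,k\}=\{1,2\}$ and $\alpha=\pm c$. Letting $t\to0$ shows that the minimum of $g$ lies at $\alpha r_{\rm H}+\gamma$, so $\gamma$ is real.

If $q>0$, then $f$ has a pole at $r=0$, and (22) gives $g$ a pole at $\gamma$. Thus $\gamma=0$. Both minima lie at positive radius, so $\alpha>0$. The substitution $r\to\alpha r$ preserves the integration range, and its Jacobian cancels in (3). The two functions $\mathcal E(G)$ are therefore equal for every $G>0$. ∎
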